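\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Excitation spectrum of a bright solitary wave on a ring at arbitrary angular momentum: Higgs, Goldstone and phonon modes without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons with an attractive contact interaction on a ring, at fixed mean-field coupling $\gamma$. Their spectrum was recently derived analytically in a space of three single-particle states, for angular momenta $L$ of order unity. We remove both restrictions. For all $\gamma$ and $L/N$ at which the mean-field ground state is a bright solitary wave, we determine every low-lying many-body level explicitly, up to terms that vanish as $N\to\infty$, and we prove that there are no other levels. Nondegenerate levels have an expansion to all orders in $1/N$. The Higgs frequency and the effective mass of the Goldstone bands are given by complete elliptic integrals. The truncation misses this mass by a factor $7/4$ even at the threshold of localization.
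\end{abstract}

\maketitle

\section{Introduction}

When a continuous symmetry is broken, the order parameter can move along the family of degenerate minima, or it can oscillate across it. These are the Goldstone and the Higgs modes. In a finite system they appear as closely spaced rotational levels, built on a ladder of vibrational ones. Attractive bosons on a ring are among the simplest examples. When their coupling $\gamma$ falls below $\gamma_c=-1/2$, the uniform condensate gives way to a bright solitary wave \cite{KSU,Kav03}.

Kavoulakis \cite{Kav26} recently diagonalized this problem in the space of the single-particle states $m=0,\pm1$. For large $N$, $L$ of order unity and $\gamma<\gamma_c$, he found the excitation energies
\begin{equation}
n\,\omega^{(3)}+\frac{L^2}{2Nm_{\rm eff}^{(3)}},\qquad
\omega^{(3)}=\sqrt{\tfrac47(3\gamma-2)(1+2\gamma)},\qquad
m_{\rm eff}^{(3)}=\frac2\gamma\,\frac{1+2\gamma}{1-5\gamma}.
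\label{three}
\end{equation}
Kanamoto, Saito and Ueda had earlier studied the spectrum by Bogoliubov theory and by numerical diagonalization \cite{KSU,KSUrot}. The Bethe equations have been solved numerically for up to twenty atoms \cite{Sykes}, and at leading order in $N$ for the ground state \cite{Flassig}. The mean-field solutions are known elliptic functions \cite{Carr,KSUrot}. Their variational properties are examined in Refs.~\cite{GLT,KLT}, and their linear stability in Ref.~\cite{DS}.

The standard proofs of Bogoliubov theory \cite{Seiringer,LNSS,BPS} need an isolated, nondegenerate condensate, which a broken rotational symmetry excludes (see Ref.~\cite{NS} for extensions). For translation-invariant gases in free space, Brooks and Seiringer \cite{BS} overcame this difficulty for the ground-state energy.

Here we keep all single-particle states and let $L$ be as large as $N$, or larger. We prove that the low-lying levels of angular momentum $L$ are precisely
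\[
Ne+E_{\rm zp}+\sum_{j\in\mathbb Z}n_j\omega_j+O(N^{-1/2}),\qquad n_j=0,1,2,\dots,
\]
where $e$, $\omega_j$ and $E_{\rm zp}$ are the explicit functions of $\gamma$ and $L/N$ in Eqs.~(\ref{energy}), (\ref{freq}) and (\ref{zp}). For nondegenerate levels the remainder is an asymptotic series in $1/N$, so the rotational bands are resolved too. The result covers every $L$ when $\gamma<\gamma_c$, and every noninteger $L/N$ when $\gamma_c\le\gamma<0$.

Section II defines the model. Section III describes the solitary wave and Sec.~IV its normal modes. Section V solves the many-body problem and ends with the main result, Eqs.~(\ref{main}) and (\ref{series}). In Sec.~VI we identify the Higgs and Goldstone modes and compare with Eq.~(\ref{three}). Section VII is a summary.

\section{Model}

In units $\hbar=2M=R=1$, with $M$ the atom mass and $R$ the ring radius, the Hamiltonian is the quadratic form
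\begin{equation}
\hat H=\sum_m m^2\hat c_m^\dagger\hat c_m+\frac{\gamma}{2N}\sum_p\hat Q_p^\dagger\hat Q_p,
\qquad \hat Q_p=\sum_m\hat c_m\hat c_{p-m}.
\label{ham}
\end{equation}
The sums run over all integers. Let $E_0(L)\le E_1(L)\le\dots$ be the eigenvalues for $N$ atoms with angular momentum $L$, counted with multiplicity. We put $\ell=L/N$ and $\varepsilon=N^{-1/2}$, and work in the region
\begin{equation}
\mathcal D=\{(\gamma,\ell):\gamma<0\}\setminus\{(\gamma,\ell):\gamma\ge-\tfrac12,\ \ell\in\mathbb Z\}.
\end{equation}
Throughout, $N$ is large, and the positive constants $c,C$ and all error terms are uniform on compact subsets of $\mathcal D$. The shift $m\to m+1$ gives $E_\nu(L+N)=E_\nu(L)+2L+N$ \cite{Bloch}. For $\gamma<\gamma_c$ the results are therefore uniform in all $L$.

We write $\langle g\rangle$ for the average of $g(\theta)$ over the ring and $(\eta,\xi)$ for scalar products. For functions, $\|\phi\|^2=\langle|\phi|^2\rangle$ and $\|\phi\|_{H^1}^2=\|\phi\|^2+\|\phi'\|^2$.

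\section{Spontaneous symmetry breaking}

In a frame that rotates with angular velocity $2a$, the mean-field energy per atom is, up to a constant,
\begin{equation}
\mathcal E_a[\phi]=\Big\langle|(-i\partial_\theta-a)\phi|^2+\frac\gamma2|\phi|^4\Big\rangle .
\end{equation}
We need the elliptic solutions of Refs.~\cite{Carr,KSUrot} in Fourier form. For $t>0$ and real $s$, define
\begin{gather}
f_m=\frac1{2\cosh t(m-s)},\qquad v=\sum_mf_m^2,\qquad\gamma=-2v,\qquad\ell=\frac1v\sum_mmf_m^2,
\label{param}\\
a=\frac12\lim_{n\to\infty}\sum_{|m|\le n}\tanh t(s-m),\qquad
\mu=\frac14-3v-\frac32\sum_{n\ge1}\frac1{\sinh^2nt},\qquad
\kappa=v-6\sum_mf_m^4 .
\end{gather}
Let $f=\sum f_me^{im\theta}$, $\psi=f/\sqrt v$, $d_m=f_m/\sqrt v$, $u=e^{-ia\theta}f$ and $\rho=|u|^2$. The many-body argument uses three facts.

(A) The function $u$ obeys
\begin{equation}
u''+2\rho u+\mu u=0,\qquad
J\equiv{\rm Im}\,u^*u'=v(\ell-a),\qquad
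I\equiv|u'|^2+\mu\rho+\rho^2=\frac\kappa2,
\label{gp}
\end{equation}
and the energy per atom in the laboratory frame is
\begin{equation}
e\equiv\mathcal E_0[\psi]=2a\ell-a^2+\frac\mu3+\frac\kappa{6v}.
\label{energy}
\end{equation}

(B) The normalized minimizers of $\mathcal E_a$ form the torus $\mathcal M=\{e^{i\varphi}\psi(\theta-\theta_0)\}$. The second variation at fixed norm vanishes only on the real span of $i\psi$ and $\psi'$.

(C) The map $(t,s)\mapsto(\gamma,\ell)$ is an analytic diffeomorphism onto $\mathcal D$.

\subsection{The solitary wave}

Poisson summation gives
\[
f(\theta)=\frac{\pi}{2t}\sum_n\frac{e^{is(\theta-2\pi n)}}{\cosh[\pi(\theta-2\pi n)/2t]} .
\]
Thus $f$ is meromorphic, with simple poles at $it+2\pi\mathbb Z+2it\mathbb Z$, and $f(\theta+2it)=-e^{-2ts}f(\theta)$. The Fourier series gives
\[
f(it+z)=e^{-ts}\sum_m\frac{e^{imz}}{1+e^{2t(m-s)}}=e^{-ts}\Big[\frac1{iz}+a+O(z)\Big].
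\]
Hence $\rho=f(\theta)f(-\theta)$ is elliptic, with principal part $-1/z^2$. So $\rho=\wp_0-\wp(\theta-it)$, where $\wp$ is the Weierstrass function with periods $2\pi$ and $2it$, and $\wp_0$ is a constant.

The Laurent series of $u$ has no constant term, so $u''+2\rho u$ has at most simple poles. For a suitable constant $\tilde\mu$, the function $e^{ia\theta}(u''+2\rho u+\tilde\mu u)$ is therefore entire. It has period $2\pi$ and a negative multiplier under $\theta\to\theta+2it$, which forces all its Fourier coefficients to vanish. Averaging the resulting equation against $u^*$ shows that $\tilde\mu$ is real. Then $J$ and $I$ (with $\tilde\mu$ for $\mu$) are constant, and
\begin{equation}
\rho'^2=4(-\rho^3-\tilde\mu\rho^2+I\rho-J^2).
\label{cubic}
\end{equation}

Put $y=2ts$. The standard series
\[
\wp(z)=\frac14\sum_m\frac1{\sin^2(z/2+imt)}-\frac1{12}+\frac12\sum_{n\ge1}\frac1{\sinh^2nt},
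\]
together with $\langle\rho\rangle=v$, gives $\wp_0=-\mu/3=\wp(\pi+iy)$. Comparing Eq.~(\ref{cubic}) with the differential equation of $\wp$, we find $\tilde\mu=-3\wp_0=\mu$ and $2I=-\wp''(\pi+iy)=\partial_y^2v=\kappa$. The value of $J$ follows by averaging. Finally, $\langle|u'|^2\rangle=\mu v+2\langle\rho^2\rangle$ and $\langle I\rangle=\kappa/2$ give Eq.~(\ref{energy}). This proves (A).

\subsection{The solitary wave as the state of lowest energy}

Let $\Theta=\sum_{x\in\mathbb Z+1/2}e^{-tx^2+yx}$. By Jacobi's triple product,
\begin{equation}
a=\partial_y\ln\Theta,\qquad v=\partial_y^2\ln\Theta,\qquad 2v\ell=-\partial_ta\big|_y=2av+\partial_yv .
\label{moments}
\end{equation}
So $a$ and $v$ are the mean and the variance of a discrete Gaussian on the half-integers. As is familiar for such distributions \cite{AA}, the Hessian of $\ln\Theta$ in $(t,y)$ is a positive definite covariance matrix. Hence $(t,s)\mapsto(a,v)$ is injective, with an invertible Jacobian. Since $(x-n)^2\ge1/4$ for every integer $n$, its image lies in the region
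\begin{equation}
v>\tfrac14-{\rm dist}(a,\mathbb Z)^2 .
\label{region}
\end{equation}

Now take any $a$ and any $v=-\gamma/2>0$. The inequality $\langle|\phi|^4\rangle\le C\|\phi\|^3\|\phi\|_{H^1}$ and compactness show that a normalized minimizer $\phi$ exists. The function $\sqrt v\,e^{-ia\theta}\phi$ solves the differential equation in (\ref{gp}), with some real $\mu$.

If its density is constant, $\phi$ is the plane wave with $m$ closest to $a$. We may then take $|a|\le1/2$ and $m=0$. The second variation in the real amplitudes of the states $m=\pm1$ has determinant $1-4v-4a^2$. In the region (\ref{region}) this is negative, so there the density is not constant.

A nonconstant density has least period $2\pi$. Indeed, suppose that it has period $2\pi/n$ with $n\ge2$. The Cauchy data at its maxima agree up to a phase. The Fourier coefficients of $\phi$ are then supported on one class $m_0+n\mathbb Z$, where $m_0\le a<m_0+n$. Move the coefficient at $m_0+nq$ to $\lfloor a\rfloor+q$, for each $q$. This preserves the norm and the quartic term. It never raises $|m-a|$, and it lowers it for all but at most one $q$. The energy decreases, which is a contradiction.

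The cubic in Eq.~(\ref{cubic}) has distinct roots $\rho_1\le0\le\rho_2<\rho_3$. Therefore the density is $\wp_0-\wp(\theta-\theta_0-it)$ for some $t$, with $\wp(\pi+it)\le\wp_0\le\wp(\pi)$. The pair $(t,\wp_0)$ fixes $\mu$, $\rho_3$ and $J^2$. Our family attains every such $\wp_0$ as $s$ runs over $[0,1/2]$, and $s\to-s$ reverses $J$. By uniqueness for the Cauchy problem, the minimizer is one of our $u$, up to a phase and a rotation. The shift $s\to s+1$ leaves $u$ unchanged and raises $a$ by one, so we can match $a$ as well. Injectivity now proves the first part of (B). We also see that the image of $(t,s)$ is the whole region (\ref{region}), and that outside it the minimizers are plane waves.

A null vector $\delta u$ of the second variation solves the linearized differential equation, with some $\delta\mu$. The pairs $(\delta u,\delta\mu)$ that solve it form a real space of dimension five. Consider a variation of the five-parameter family $e^{i\varphi}\sigma u_{t,s}(\sigma\theta-\theta_0)$ at $\sigma=1$. Then $e^{ia\theta}\delta u$ is a periodic function plus
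\[
\theta\,[\,\delta\sigma f'-i(a\,\delta\sigma+\delta a)f\,].
\]
Periodicity forces $\delta\sigma=\delta a=0$, and the fixed norm forces $\delta v=0$. Hence $\delta t=\delta s=0$, and only the phase and the rotation remain. Applied to $\delta u=0$, the same argument shows that the five variations are independent, so they span the solution space. This completes (B).

For (C), differentiate the equation for $\psi$ with respect to $a$ at fixed $v$. The linearized operator maps $\partial_a\psi$ to $2(-i\partial_\theta-a)\psi+(\partial_a\mu)\psi$, which is not zero. Pairing with $\partial_a\psi$ shows that the second variation at $\partial_a\psi$ equals $\partial_a\ell$. By (B), $\partial_a\ell>0$. Also $\ell(a+1)=\ell(a)+1$ and $\ell(-a)=-\ell(a)$, which settles the case $v>1/4$. For $v\le1/4$, $a$ ranges over $(a_c,1-a_c)+\mathbb Z$, with $a_c=\sqrt{1/4-v}$. As $a\downarrow a_c$, the minimizers converge to the minimizer at $a_c$, which is uniform. So $\ell\to0$, and $\ell$ covers exactly the nonintegers.

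\section{Normal modes of the solitary wave}

The Bogoliubov equations are
\begin{equation}
\omega U=-U''-(\mu+4\rho)U-2u^2V,\qquad-\omega V=-V''-(\mu+4\rho)V-2u^{*2}U,
\label{bdg}
\end{equation}
with $U=\sum U_me^{i(m-a)\theta}$ and $V=\sum V_me^{-i(m-a)\theta}$. With $T_m=(m-a)^2$, their matrix is
\begin{equation}
\mathcal B=\begin{pmatrix}A&B\\-B&-A\end{pmatrix},\qquad
A_{mn}=(T_m-\mu)\delta_{mn}+2\gamma\sum_pd_pd_{p+m-n},\qquad
B_{mn}=\gamma\sum_pd_pd_{m+n-p}.
\end{equation}
By the two symmetries, $A-B$ annihilates the vectors $(d_m)$ and $(md_m)$.

We use squared eigenfunctions of the Zakharov--Shabat problem, the method applied to these waves in Ref.~\cite{DS}. What we need in addition is an exact enumeration of the modes on the ring. For real $\lambda$, let
\[
X=\begin{pmatrix}i\lambda/2&u\\-u^*&-i\lambda/2\end{pmatrix},\qquad
Y=\begin{pmatrix}D&G\\G^*&-D\end{pmatrix},\qquad
D=\lambda^2-\mu-2\rho,\qquad G=-2(u'+i\lambda u).
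\]
Equation (\ref{gp}) gives $Y'=[X,Y]$ and $Y^2=D^2+|G|^2=\omega(\lambda)^2$, where
\begin{equation}
\omega(\lambda)=\sqrt{(\lambda^2-\mu)^2+8v(\ell-a)\lambda+2\kappa}.
\label{quartic}
\end{equation}
This is strictly positive, because $D$ is not constant. There is thus a unit vector $\chi(\theta)$ with $\chi'=X\chi$ and $Y\chi=\omega\chi$. Put $U=\chi_1^2$ and $V=-\chi_2^2$. Then
\[
U''=-(\lambda^2+2\rho)U-2u^2V-G\chi_1\chi_2,\qquad G\chi_1\chi_2=(\omega-D)U .
\]
This is the first of Eqs.~(\ref{bdg}), and the second follows in the same way.

The vector $e^{ia\theta\sigma_z/2}\chi$ solves a periodic system and lies in a one-dimensional eigenspace of a periodic matrix. One turn around the ring therefore multiplies it by a phase $e^{i\pi p(\lambda)}$. The boundary conditions on $U$ and $V$ hold when $p$ is an integer. Integrating $\partial_\theta(\chi^\dagger\partial_\lambda\chi)=\frac i2\chi^\dagger\sigma_z\chi$ gives
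\begin{equation}
p'(\lambda)=\langle|U|^2-|V|^2\rangle=\langle D\rangle/\omega .
\label{norm}
\end{equation}
As $\lambda\to\pm\infty$, $\chi_2/\chi_1\to0$, so $p-\lambda-a$ tends to an even integer. We may thus take $p=P+1$, where
\begin{equation}
P(\lambda)=\lambda+a-1+\int_\lambda^\infty\Big[1-\frac{x^2-\mu+\gamma}{\omega(x)}\Big]dx .
\label{P}
\end{equation}
The same integral over the whole real line is an integer and is continuous in $(t,s)$, so it is constant. For $s=0$ and $t\to\infty$ it tends to $\int(1-|x|/\sqrt{x^2+1})\,dx=2$, by dominated convergence (note that $|P'|\le1$). Hence
\begin{equation}
P(\lambda)=\lambda+a\mp1+2v/\lambda+2J/\lambda^2+O(\lambda^{-3}),\qquad\lambda\to\pm\infty .
\label{Pasym}
\end{equation}

A mode with $\omega\ne0$ satisfies $\sum d_m(U_m+V_m)=0$, which is the linearized norm constraint. By (B) its energy $\omega\langle|U|^2-|V|^2\rangle$ is positive. So $P'>0$ wherever $P$ is an integer, and $P$ takes each integer value exactly once. This defines the frequencies
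\begin{equation}
\omega_j=\omega(\lambda_j),\qquad P(\lambda_j)=j,\qquad j\in\mathbb Z,
\label{freq}
\end{equation}
which are analytic on $\mathcal D$. Equations (\ref{quartic}) and (\ref{Pasym}) give, for $m=j+{\rm sgn}\,j$,
\begin{equation}
\omega_j=A_{mm}+O(j^{-2}),\qquad A_{mm}=T_m-\mu+2\gamma .
\label{asym}
\end{equation}

It remains to show that this list is complete. For two of the modes,
\[
\partial_\theta(\tilde\chi^\dagger\chi)^2=i(\lambda-\tilde\lambda)(\tilde U^*U-\tilde V^*V),
\]
and $(\tilde\chi^\dagger\chi)^2$ is periodic. Distinct modes are thus $\sigma_z$-orthogonal, with positive norms, and so they are independent.

Let $r\to\infty$ through midpoints of those gaps in $\{T_m\}$ that have length at least $c\sqrt r$. Let $n(r)$ be the number of $m$ with $T_m<r$. The matrix $\mathcal B$ is a bounded perturbation of ${\rm diag}(T_m,-T_m)$, whose resolvent has norm $O(r^{-1/2})$ on $|\omega|=r$. So $\mathcal B$ has exactly $2n(r)$ eigenvalues inside this circle, with algebraic multiplicity. By Eq.~(\ref{asym}), the numbers $\pm\omega_j$ account for $2n(r)-4$ of them. The other four vanish, since $\mathcal B^2$ annihilates the independent vectors $(f_m,-f_m)$, $(mf_m,-mf_m)$, $(\partial_tf_m,\partial_tf_m)$ and $(\partial_sf_m,\partial_sf_m)$. Thus the $\pm\omega_j$ are all the nonzero eigenvalues of $\mathcal B$.

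\section{Solution of the many-body problem}

\subsection{Expansion at fixed angular momentum}

As in Ref.~\cite{Kav26}, we use the two conservation laws to eliminate two occupation numbers. With a prime denoting a sum over $m\ne0,1$,
\begin{equation}
\hat n_0=N-L+{\sum}'w_{0m}\hat n_m,\qquad\hat n_1=L+{\sum}'w_{1m}\hat n_m,\qquad w_{0m}=m-1,\quad w_{1m}=-m .
\end{equation}
In the Fock space of the modes $m\neq0,1$, let $\Pi$ project onto $\hat n_0,\hat n_1\ge0$. The sector $(N,L)$ is then the range of $\Pi$. In $\hat Q_p$, for $i=0,1$, the operator $\hat c_i$ becomes $\sqrt{\hat n_i}$, placed on the right, and $\hat c_i^2$ becomes $\sqrt{\hat n_i(\hat n_i-1)}$. This removes both zero modes. It works on all of $\mathcal D$ because $d_0$ and $d_1$ never vanish.

We shift $\hat c_m=\sqrt Nd_m+\hat b_m$ and work in the Fock space of the $\hat b_m$. Then
\begin{equation}
\hat n_i/N=d_i^2+\varepsilon\hat Z_i,\qquad
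\hat Z_i={\sum}'w_{im}\big[d_m(\hat b_m+\hat b_m^\dagger)+\varepsilon\hat b_m^\dagger\hat b_m\big].
\end{equation}
Define
\[
\mathcal N={\sum}'\hat b_m^\dagger\hat b_m,\qquad
\mathcal P={\sum}'m\,\hat b_m^\dagger\hat b_m,\qquad
\mathcal K=1+{\sum}'m^2\hat b_m^\dagger\hat b_m,\qquad
\Lambda=1+\mathcal N+|\mathcal P| .
\]
Let $\|\xi\|_\pm=\|\mathcal K^{\pm1/2}\xi\|$. Let $\mathcal S_\pm$ be the space on which all the norms $\|\Lambda^n\xi\|_\pm$ are finite.

We claim that there are continuous maps $\hat H_n:\mathcal S_+\to\mathcal S_-$, independent of $N$ and smooth in $(\gamma,\ell)$, with the following property. For every $k$, every $\xi\in\mathcal S_+$ and every $\eta=\Pi\eta$,
\begin{equation}
\Big|\big(\eta,(\hat H-Ne)\Pi\xi\big)-\sum_{n=0}^{k-1}\varepsilon^n(\eta,\hat H_n\xi)\Big|\le C\varepsilon^k\|\eta\|_+,\qquad
\|\xi-\Pi\xi\|_+\le C\varepsilon^k .
\label{expansion}
\end{equation}
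Here $C$ depends on $k$ and on finitely many of the norms of $\xi$.

The kinetic energy equals $L+\sum'm(m-1)\hat c_m^\dagger\hat c_m$, which is already a polynomial. With $\Phi=\varepsilon\sum'\hat c_me^{im\theta}$, the interaction is a finite linear combination of terms
\[
N\big\langle e^{ip\theta}\Phi^{\dagger n}\Phi^{n'}\big\rangle\,g,\qquad n,n'\le2 .
\]
Here $g$ is a product of factors $(d_i^2+\varepsilon\hat Z_i+q\varepsilon^2)^{1/2}$ with integer $q$. We set it to zero where a radicand or an $\hat n_i$ is negative. The roots could be moved to the right because the averaged operator changes each $\hat n_i$ by a fixed integer.

We define the $\hat H_n$ by Taylor expanding $g$ and collecting powers of $\varepsilon$. The order $N$ is $Ne$, and the order $\sqrt N$ vanishes because $\psi$ is stationary at fixed norm and angular momentum. The expansion is invariant under $(\hat b,\varepsilon)\to(-\hat b,-\varepsilon)$, so $\hat H_n$ has parity $(-1)^n$ in $\hat b$.

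For $\hat b(\theta)=\sum'\hat b_me^{im\theta}$ we have
\begin{equation}
\big\langle\|\hat b(\theta)^2\xi\|^2\big\rangle^{1/2}\le{\sum}'\|\mathcal N^{1/2}\hat b_m\xi\|\le C\|\mathcal N^{1/2}\xi\|_+ .
\label{sob}
\end{equation}
Each monomial $\langle e^{ip\theta}\hat b^{\dagger n}\hat b^{n'}\rangle$ shifts $\mathcal N$ and $\mathcal P$ by fixed amounts. By Eq.~(\ref{sob}) it maps $\mathcal S_+$ to $\mathcal S_-$, with bounds polynomial in $p$. Its coefficient decays exponentially in $p$, as do the derivatives of that coefficient in $(\gamma,\ell)$. The $\hat Z_i$ act continuously on $\mathcal S_+$. This proves the mapping property and the smoothness.

The Taylor remainder of order $k'\ge2$ is a function of $\hat n_0,\hat n_1$, bounded everywhere by $C\varepsilon^{k'}(1+\hat Z_0^2+\hat Z_1^2)^{k'}$. So is $1-\Pi$. These functions commute with $\mathcal K_c=1+\sum'm^2\hat c_m^\dagger\hat c_m$, and $\mathcal K_c\le CN\mathcal K$, $\mathcal K\le CN\mathcal K_c$. Now use Eq.~(\ref{sob}) for the $\hat c_m$, noting that $\eta$ contains at most $N$ atoms. The remainder contributes at most $CN^2\varepsilon^{k'}\|\eta\|_+$, and $\|\xi-\Pi\xi\|_+\le CN\varepsilon^{k'}$. Taking $k'=k+4$ proves Eq.~(\ref{expansion}).

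\subsection{Bound on the fluctuations}

To exclude levels that the expansion might miss, we prove that on the sector $(N,L)$
\begin{equation}
\hat H-Ne\ge c\,\mathcal K-C .
\label{coercive}
\end{equation}

We begin with a classical inequality. For a large enough constant $C_*$,
\begin{equation}
\mathcal G[\phi]\equiv\mathcal E_a[\phi]-\mathcal E_a[\psi]-\mu(\|\phi\|^2-1)+C_*(\|\phi\|^2-1)^2\ge c\,{\rm dist}_{H^1}(\phi,\mathcal M)^2
\qquad(\|\phi\|\le3).
\label{classical}
\end{equation}
Near $\mathcal M$ this follows from (B), since the second variation has discrete spectrum and $C_*$ controls the direction $\psi$. For large $\|\phi\|_{H^1}$ the kinetic energy dominates. In the remaining bounded region $\inf\mathcal G>0$ for large $C_*$. Otherwise, letting $C_*\to\infty$ would produce a minimizing sequence that stays away from $\mathcal M$, whereas such sequences are compact in $H^1$.

Let $\hat{\mathcal G}$ be the normal-ordered operator obtained from $\mathcal G$ by $\phi_m\to\varepsilon\hat c_m$, for all $m$. On the sector, $N\hat{\mathcal G}=\hat H-Ne-C_*$. Following the $c$-number substitution of Ref.~\cite{LSY}, we use coherent states for the modes $|m|\le m_*$, so that $\varepsilon\hat c_m|z\rangle=z_m|z\rangle$ and $\int dz\,|z\rangle\langle z|=1$. The cutoff $m_*$ will be large but independent of $N$. For a normalized state $\Psi$ in the sector, $\Psi(z)=\langle z|\Psi\rangle$ is a state of the modes $|m|>m_*$ with at most $N$ atoms. We have
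\begin{equation}
(\Psi,\hat{\mathcal G}\Psi)=\int dz\,\big(\Psi(z),\hat{\mathcal G}(z)\Psi(z)\big)+O(1/N),
\end{equation}
where $\hat{\mathcal G}(z)$ has $z_m$ in place of the low modes. Indeed, reordering these modes produces only constants and number operators divided by $N$, with coefficients $O(1/N)$.

Let $\psi^z\in\mathcal M$ have the coefficients $\psi_m^z=d_me^{i(1-m)\arg z_0+im\arg z_1}$. Let $\phi$ have the coefficients $z_m$ for $|m|\le m_*$ and $\psi_m^z$ otherwise. Since $d_0,d_1>0$,
\[
\delta\equiv\|\phi-\psi^z\|_{H^1}\le C\,{\rm dist}_{H^1}(\phi,\mathcal M).
\]
For $|m|>m_*$ put $\beta_m=\varepsilon\hat c_m-\psi_m^z$. With $\xi=\Psi(z)/\|\Psi(z)\|$, define
\[
S_2^2=\sum m^2\|\beta_m\xi\|^2,\qquad S_1=\sum\|\beta_m\xi\|\le(2/m_*)^{1/2}S_2 .
\]
Suppose that $|z|\le2$, and expand $(\xi,\hat{\mathcal G}(z)\xi)$ in powers of $\beta$. In the following list $C$ does not depend on $m_*$, while $C'$ may.

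(i) The constant term is at least $c\delta^2$, by Eq.~(\ref{classical}). The quadratic kinetic term is at least $S_2^2/4$ if $m_*\ge2|a|$.

(ii) The linear term contains the high Fourier coefficients of $\mathcal G'[\phi]=\mathcal G'[\phi]-\mathcal G'[\psi^z]$. The kinetic parts cancel, and the rest has $L^1$ norm at most $C\delta$. So this term is bounded by $C\delta S_1$.

(iii) On states $\zeta$ with at most $N$ atoms, $\sum\|\beta_n\zeta\|^2\le4\|\zeta\|^2$. For $\beta(\theta)=\sum\beta_me^{im\theta}$ this gives $\langle\|\beta(\theta)^2\xi\|^2\rangle\le4S_1^2$ and $\sum\|\beta_m\beta_n\xi\|^2\le4S_1^2$. Also $\|\beta(\theta)\xi\|\le S_1$ for every $\theta$. By the Cauchy--Schwarz inequality, every other term that contains both $\beta^\dagger$ and $\beta$ is bounded by $CS_1^2$.

(iv) The pair term $\sum g_{mn}\beta_m\beta_n$ has $|g_{mn}|\le C$ and $\sum_n|g_{mn}|^2\le C'$. By the commutation relations it is bounded by
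\[
\sum_m\|\beta_m\xi\|\,\Big\|\sum_ng_{mn}^*\beta_n^\dagger\xi\Big\|\le S_1(CS_1+C'\varepsilon).
\]

We now fix $m_*$ large. These bounds give $(\xi,\hat{\mathcal G}(z)\xi)\ge c(\delta^2+S_2^2)-C/N$.

For $|z|>2$, estimate (iii) with $\beta_m=\varepsilon\hat c_m$ bounds both sides in modulus by $C|z|^4(1+\sum m^2\|\varepsilon\hat c_m\xi\|^2)$. If the low modes hold $n\le N$ atoms, then $N|z|^2$ has a gamma distribution of shape $n+2m_*+1$. This region therefore contributes at most $Ce^{-cN}\|\Psi\|_+^2$. Thus
\begin{equation}
cN\mathcal I\le\big(\Psi,(\hat H-Ne)\Psi\big)+C+CNe^{-cN}\|\Psi\|_+^2,\qquad
\mathcal I\equiv\int dz\,\|\Psi(z)\|^2(\delta^2+S_2^2).
\label{husimi}
\end{equation}

Finally we relate $\mathcal I$ to $\mathcal K$. The map $F(z)\mapsto\int dz\,|z\rangle\otimes F(z)$ is a contraction. Applying it to $(z_m-\psi_m^z)\Psi(z)$ and to $\beta_m\Psi(z)$ gives
\[
{\sum}'m^2\|(\varepsilon\hat c_m-d_m\hat\tau_m)\Psi\|^2\le\mathcal I,\qquad
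\hat\tau_m=\int dz\,\frac{\psi_m^z}{d_m}\,|z\rangle\langle z| .
\]
For a single mode, $\int dz\,e^{iq\arg z}|z\rangle\langle z|$ maps $|n\rangle$ to $|n-q\rangle$ times $\Gamma(n+1-q/2)/\sqrt{n!(n-q)!}$, or to zero if $q>n$. This factor lies in $[0,1]$ and differs from one by at most $Cq^2/(n+1)$, since $0<(\ln\Gamma)''(x)\le2/x$ for $x\ge1$.

Both $\hat\tau_m$ and $\hat c_m$ map into the sector $(N-1,L-m)$. Once $n_0$ and $n_1$ are eliminated, $\hat\tau_m$ is just the product of two such factors. Moreover $\delta\ge\big||z_i|-d_i\big|$, and the mean of $|z_i|$ at given $n_i$ is at most $\sqrt{(n_i+1)/N}$. The event $n_i<Nd_i^2/4$ thus has probability at most $C\mathcal I$. It follows that $\|(1-\hat\tau_m)\Psi\|^2\le C(\mathcal I+m^4/N^2)$. Since $\varepsilon\hat b_m=\varepsilon\hat c_m-d_m$ and $d_m$ decays exponentially, $\|\Psi\|_+^2\le C(1+N\mathcal I)$. With Eq.~(\ref{husimi}), this proves Eq.~(\ref{coercive}).

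\subsection{The quadratic Hamiltonian}

On the sector we may replace $m^2$ in Eq.~(\ref{ham}) by $T_m-\mu$, at the cost of a constant proportional to $N$. Write $\sqrt{\hat n_i}=\sqrt Nd_i+\hat b_i$. All terms linear in the $\hat b$'s then cancel by Eq.~(\ref{gp}). To the order needed,
\[
\hat b_i={\sum}'\alpha_{im}(\hat b_m+\hat b_m^\dagger),\qquad\alpha_{im}=\frac{w_{im}d_m}{2d_i},\qquad
\sqrt{\hat n_i(\hat n_i-1)}=\hat n_i-\frac12 .
\]
Therefore
\begin{equation}
\hat H_0=\sum_{m,n}\Big[A_{mn}\hat b_m^\dagger\hat b_n+\frac12B_{mn}(\hat b_m\hat b_n+{\rm h.c.})\Big]-\frac12(B_{00}+B_{11}),
\end{equation}
where $\hat b_0$ and $\hat b_1$ stand on the right in $\hat b_m\hat b_n$. After normal ordering this is a quadratic Hamiltonian in the modes $m\ne0,1$, with real matrices $\tilde A,\tilde B$ and a constant $h_0$. Reading off the coefficients, with $i,i'$ summed over $0,1$,
\begin{align*}
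h_0&={\sum_m}'\big[(A+B)_{ii'}\alpha_{im}\alpha_{i'm}+2B_{im}\alpha_{im}\big]-\tfrac12(B_{00}+B_{11}),\\
\tfrac12(\tilde A_{mm}-A_{mm})&=(A+B)_{ii'}\alpha_{im}\alpha_{i'm}+(A+B)_{im}\alpha_{im}.
\end{align*}
The matrix $A-B$ annihilates $(w_{im}d_m)_{m\in\mathbb Z}$, and $w_{ii'}=-\delta_{ii'}$. Hence $\sum_m'(A-B)_{im}\alpha_{im}=\frac12(A-B)_{ii}$ for each $i$, and
\begin{equation}
h_0=\frac12{\sum}'(\tilde A_{mm}-A_{mm})-\frac12(A_{00}+A_{11}).
\label{h0}
\end{equation}

To find the frequencies, replace $\hat b_m$ by $x_m+iy_m$. We obtain the second variation $x\cdot(A+B)x+y\cdot(A-B)y$, restricted by
\[
\sum d_mx_m=\sum md_mx_m=0,\qquad y_0=y_1=0 .
\]
The conditions on $x$ define a subspace that contains the range of the generator of the linearized flow. The conditions on $y$ select one representative modulo the two zero modes. The symplectic form $\sum dx_m\wedge dy_m$ reduces to the primed sum. Thus the reduced flow is the linearized flow on this quotient, and its nonzero frequencies are those of $\mathcal B$. By (B) the restricted form is positive definite, so $\tilde A\pm\tilde B\ge c\tilde A>0$. Also $\tilde B$ and $\tilde A-{\rm diag}(T_m)$ are bounded, and so $\tilde A^{-1}$ is trace class.

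We now use Theorems 1 and 2 of Ref.~\cite{NNS}. Suppose that $\tilde A>0$, that $\tilde A^{-1/2}\tilde B\tilde A^{-1/2}$ is Hilbert--Schmidt with operator norm below one, and that $\tilde B\tilde A^{-1/2}$ is Hilbert--Schmidt. These theorems state that the quadratic Hamiltonian is then bounded below, and is diagonalized by a bounded, unitarily implemented Bogoliubov transformation. The hypotheses hold here. Hence $\hat H_0$ has the spectrum $E_{\rm zp}+\sum n_j\omega_j$, with a constant $E_{\rm zp}$ that we now compute.

Let $U_{jm},V_{jm}$ be the coefficients of the transformation. Then
\[
h_0=E_{\rm zp}+\sum_{j,m}\omega_j|V_{jm}|^2,\qquad\tilde A_{mm}=\sum_j\omega_j(|U_{jm}|^2+|V_{jm}|^2),
\]
and $|U_{jm}|^2-|V_{jm}|^2$ sums to one over either index. For $r$ as in Sec.~IV, the sets $\{m\neq0,1:T_m<r\}$ and $\{j:\omega_j<r\}$ have equal size. Subtracting $r$ from each term on the left below, we get
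\[
{\sum_{T_m<r}}'\tilde A_{mm}-\sum_{\omega_j<r}\omega_j=2\sum_{T_m<r,\ \omega_j<r}\omega_j|V_{jm}|^2+\mathcal R .
\]
Only pairs with $T_m$ and $\omega_j$ on opposite sides of $r$ contribute to $\mathcal R$. Each contributes at most $|\omega_j-r||U_{jm}|^2+(\omega_j+r)|V_{jm}|^2$. The eigenvalue equation gives
\[
\sum_m\big[(\omega_j-T_m)^2|U_{jm}|^2+(\omega_j+T_m)^2|V_{jm}|^2\big]\le C .
\]
Hence $|\mathcal R|\le C\sum_j|\omega_j-r|^{-1}=O(r^{-1/2}\ln r)$. With Eqs.~(\ref{asym}) and (\ref{h0}) we obtain
\begin{equation}
E_{\rm zp}=\frac12\lim_{n\to\infty}\Big\{\sum_{|j|<n}\omega_j-\sum_{|m|\le n}\big[(m-a)^2-\mu+2\gamma\big]\Big\}.
\label{zp}
\end{equation}

We also need that $(\hat H_0-z)^{-1}$ maps $\mathcal S_-$ to $\mathcal S_+$, for $z$ outside the spectrum. This follows by the conjugation method of Combes and Thomas \cite{CT}. Apart from its kinetic term, $\hat H_0$ is a sum of pieces that shift $\mathcal P$ by $p$ and $\mathcal N$ by $0$ or $\pm2$. By Eq.~(\ref{sob}), their norms from $\|\cdot\|_+$ to $\|\cdot\|_-$ are at most $Ce^{-c|p|}$.

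Conjugation with $[\Lambda_0+\min(\Lambda,\Lambda_1)]^n$ changes such a piece by a relative amount of at most $[1+(|p|+2)/\Lambda_0]^n-1$. For large $\Lambda_0$ the total change is small, uniformly in $\Lambda_1$. The conjugated resolvent is then uniformly bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$, and we let $\Lambda_1\to\infty$. By contour integration, the eigenvectors of $\hat H_0$ lie in $\mathcal S_+$, and its reduced resolvents map $\mathcal S_-$ to $\mathcal S_+$. For a simple eigenvalue both are smooth in $(\gamma,\ell)$.

\subsection{The spectrum}

Arrange the numbers $\sum_jn_j\omega_j$, for all finitely supported sequences of nonnegative integers $n_j$, as $0=W_0<W_1\le W_2\le\dots$, with repetitions. Fix $\nu$, and put $\tilde E_i=E_i(L)-Ne$.

Apply $\Pi$ to the lowest $\nu+1$ eigenvectors of $\hat H_0$ and use them as trial states. Equation (\ref{expansion}) and the min--max principle give $\tilde E_\nu\le E_{\rm zp}+W_\nu+C\varepsilon$.

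For the converse, let $\Psi_0,\dots,\Psi_\nu$ be the lowest eigenvectors of $\hat H$. By Eq.~(\ref{coercive}), each unit vector $\eta$ in their span has $\|\eta\|_+\le C$. So $\|\Pi_0\eta\|\ge1/2$, if $\Pi_0$ is the spectral projection of $\hat H_0$ below a large fixed energy. Taking $\xi$ in the range of $\Pi_0$ in Eq.~(\ref{expansion}) gives
\begin{equation}
\|(\hat H_0-\tilde E_i)\Pi_0\Psi_i\|\le C\varepsilon,\qquad i\le\nu .
\label{quasi}
\end{equation}
Choose $\eta$ orthogonal to the lowest $\nu$ eigenvectors of $\hat H_0$. If $\Delta=E_{\rm zp}+W_\nu-\tilde E_\nu$ is positive, Eq.~(\ref{quasi}) implies $1/2\le\|\Pi_0\eta\|\le C\varepsilon/\Delta$. Hence $\Delta\le C\varepsilon$.

Now let $W_\nu$ be nondegenerate, with eigenvector $\xi_0$. By Eq.~(\ref{quasi}), $|(\Psi_\nu,\xi_0)|\ge c$. The $\hat H_n$ map $\mathcal S_+$ to $\mathcal S_-$, and the reduced resolvent maps $\mathcal S_-$ back. The Rayleigh--Schr\"odinger recursion for $\sum\varepsilon^n\hat H_n$ is therefore defined to every order, with vectors $\xi_n\in\mathcal S_+$. Its odd energy coefficients vanish by parity. Insert $\eta=\Psi_\nu$ and $\xi=\sum_{n<2k}\varepsilon^n\xi_n$ in Eq.~(\ref{expansion}), taken to order $2k$, and divide by $(\Psi_\nu,\xi)$. The truncated series then equals $\tilde E_\nu$ up to $O(\varepsilon^{2k})$.

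We have proved our main result. \emph{For each fixed $\nu$, uniformly for $(\gamma,L/N)$ in compact subsets of $\mathcal D$,}
\begin{equation}
E_\nu(L)=Ne+E_{\rm zp}+W_\nu+O(N^{-1/2}).
\label{main}
\end{equation}
\emph{Here $(t,s)$ is the unique solution of Eq.~(\ref{param}) with $\ell=L/N$, and $e$, $\omega_j$ and $E_{\rm zp}$ are given by Eqs.~(\ref{energy}), (\ref{freq}) and (\ref{zp}). On compact sets where $W_\nu$ is nondegenerate, there are smooth functions $W_\nu^{(n)}(\gamma,\ell)$ such that, for every $k\ge1$,}
\begin{equation}
E_\nu(L)=Ne+E_{\rm zp}+W_\nu+\sum_{n=1}^{k-1}\frac{W_\nu^{(n)}}{N^n}+O(N^{-k}).
\label{series}
\end{equation}
The lowest level, $\nu=0$, is nondegenerate on all of $\mathcal D$.

\section{Discussion of the results and experimental relevance}

\subsection{The Higgs and the Goldstone modes}

Let $\gamma<\gamma_c$ and $\ell=0$. Then $s=a=0$ and $u=(\mathsf K/\pi)\,{\rm dn}(\mathsf K\theta/\pi,k)$. Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals, and $k$ now denotes their modulus. From Eq.~(\ref{gp}),
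\begin{equation}
\gamma=-\frac{2\mathsf K\mathsf E}{\pi^2},\qquad\mu=-\frac{(2-k^2)\mathsf K^2}{\pi^2},\qquad\kappa=-\frac{2(1-k^2)\mathsf K^4}{\pi^4}.
\end{equation}
The function $P$ is odd, so $\lambda_0=0$, and
\begin{equation}
\omega_0=\frac{k^2\mathsf K^2}{\pi^2},\qquad\omega_{\pm j}=\sqrt{\lambda_j^4+2|\mu|\lambda_j^2+\omega_0^2}.
\label{higgs}
\end{equation}
The mode $j=0$ is the lowest one, and it softens at $\gamma_c$. It is the Higgs mode. The others form phonon doublets, which the three-state model does not contain. Since $|P'|\le1$, they obey $\omega_{\pm j}\ge j^2$.

The Goldstone bands come from the dependence on $\ell$. Stationarity gives $\partial_\ell e=2a$. At $y=0$ and fixed $v$, Eq.~(\ref{moments}) gives $\partial_a\ell=1+\kappa/(2v^2)$. Hence $e(\ell)-e(0)=\ell^2/(2m_{\rm eff})+O(\ell^4)$, with
\begin{equation}
m_{\rm eff}=\frac12\Big[1-\frac{(1-k^2)\mathsf K^2}{\mathsf E^2}\Big].
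\label{mass}
\end{equation}
As a mean-field quantity this is not new. It is the normal fraction of Leggett's formula \cite{Leggett} times the atom mass; see Ref.~\cite{FS} for the bright solitary wave. Equation (\ref{series}) shows that it governs the exact many-body bands, including the excited ones.

Let $E_{(n)}(L)$ be the level with $n$ Higgs quanta, and suppose that $n\omega_0$ is nondegenerate at $\ell=0$. The coefficients in Eq.~(\ref{series}) are smooth, and they are even in $\ell$ by reflection symmetry. For $|L|\le cN$ we obtain
\begin{equation}
E_{(n)}(0)-E_0(0)=n\omega_0+O(1/N),\qquad
E_{(n)}(L)-E_{(n)}(0)=\frac{L^2}{2Nm_{\rm eff}}\Big[1+O\Big(\frac1N+\frac{L^2}{N^2}\Big)\Big].
\label{bands}
\end{equation}
For $n=0$ and $1$ the hypothesis holds for every $\gamma<\gamma_c$. For each larger $n$ it fails at most on a discrete set of $\gamma$. Indeed, the frequencies are analytic, and no resonance can hold identically, because $\omega_0\to0$ at $\gamma_c$ while the other frequencies are at least one.

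\subsection{Comparison with the three-state results}

Equations (\ref{three}) and (\ref{bands}) have the same form but different coefficients.

(i) Near the threshold, $|1+2\gamma|\simeq k^4/32$. Then $\omega_0\simeq\sqrt{2|1+2\gamma|}$, in agreement with $\omega^{(3)}$. However $m_{\rm eff}\simeq2|1+2\gamma|$, whereas $m_{\rm eff}^{(3)}\simeq\frac87|1+2\gamma|$. The amplitudes $d_{\pm2}$ are of order $d_{\pm1}^2$, so they change the quartic term of the energy however close $\gamma$ is to $\gamma_c$.

(ii) The exact mass grows monotonically with $|\gamma|$ and tends to the atom mass $1/2$. To see this, put $x=\mathsf E/\mathsf K$, so that $1-k^2<x<1$. Then
\[
\frac{d}{dk}\ln\frac{\sqrt{1-k^2}\,\mathsf K}{\mathsf E}=\frac{(x-1)(x-1+k^2)}{k(1-k^2)x}<0 .
\]
The maximum of $m_{\rm eff}^{(3)}$ near $\gamma=-1.09$ is thus caused by the truncation.

(iii) For strong attraction $\omega_0\simeq\pi^2\gamma^2/4$, while $\omega^{(3)}$ grows only linearly with $|\gamma|$.

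Our formulas also connect to the homogeneous phase. Let $\gamma_c<\gamma<0$ and $\ell\downarrow0$. By Sec.~III, $\psi\to1$ and $2a\to\omega_{\rm hom}=\sqrt{1+2\gamma}$. Then
\[
\omega(\lambda)\to|\lambda-a|\sqrt{(\lambda+a)^2-2\gamma},\qquad
P(\lambda)\to{\rm sgn}(\lambda-a)\big[\sqrt{(\lambda+a)^2-2\gamma}-1\big].
\]
The frequencies tend to $\sqrt{m^2(m^2+2\gamma)}-m\,\omega_{\rm hom}$, with $m=j+1$ for $j\ge1$ and $m=j-1$ for $j\le0$. In particular $\omega_0\to2\omega_{\rm hom}$, while $\partial_\ell e\to\omega_{\rm hom}$. This matches the spectrum $(2n+L)\omega_{\rm hom}$ of Ref.~\cite{Kav26}. The Higgs mode of the localized phase and the phonon pair $m=\pm1$ of the homogeneous phase are therefore one analytic branch, joined by a path around the critical point at nonzero $\ell$.

\subsection{Experimental relevance}

The maximum and minimum of ${\rm dn}^2$ differ by $k^2$. Equation (\ref{higgs}) can thus be written in terms of the density $n(\theta)$ of the solitary wave at rest. With units restored,
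\begin{equation}
\hbar\omega_0=\frac{\hbar^2}{2MR^2}\,\frac{|\gamma|}2\,\frac{n_{\max}-n_{\min}}{\langle n\rangle}.
\end{equation}
This holds for every $\gamma<\gamma_c$, as long as the motion is one dimensional. A measurement of the breathing frequency and an image of the cloud would test it with no adjustable parameter.

\section{Summary and Conclusions}

We have determined the low-lying many-body spectrum of attractive bosons on a ring throughout the solitary-wave region, with all single-particle states and at any angular momentum. The frequencies follow from one quartic polynomial and one quantization condition. We have also obtained the zero-point energy, proved that no level is missing, and shown that nondegenerate levels have a complete expansion in $1/N$. At small angular momentum, Eqs.~(\ref{higgs})--(\ref{bands}) replace the three-state formulas.

The result has two limits. For degenerate levels, such as the phonon doublets at $L=0$, we have proved only the error $O(N^{-1/2})$. Also, the estimates are not uniform near the segments excluded from $\mathcal D$. For $\gamma>\gamma_c$ and fixed $L$ the usual Bogoliubov theory of the uniform gas applies \cite{KSU}, while the critical point requires an anharmonic description \cite{Panchenko}.

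\begin{thebibliography}{99}
\bibitem{KSU} R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A {\bf 67}, 013608 (2003); Phys. Rev. Lett. {\bf 94}, 090404 (2005); Phys. Rev. A {\bf 73}, 033611 (2006).
\bibitem{Kav03} G. M. Kavoulakis, Phys. Rev. A {\bf 67}, 011601(R) (2003).
\bibitem{Kav26} G. M. Kavoulakis, arXiv:2601.07575.
\bibitem{KSUrot} R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A {\bf 68}, 043619 (2003).
\bibitem{Sykes} A. G. Sykes, P. D. Drummond, and M. J. Davis, arXiv:0707.2422.
\bibitem{Flassig} D. Flassig, A. Franca, and A. Pritzel, arXiv:1508.01515.
\bibitem{Carr} L. D. Carr, C. W. Clark, and W. P. Reinhardt, Phys. Rev. A {\bf 62}, 063611 (2000).
\bibitem{GLT} S. Gustafson, S. Le Coz, and T.-P. Tsai, arXiv:1606.04215.
\bibitem{KLT} P. Kfoury, S. Le Coz, and T.-P. Tsai, arXiv:2510.19524.
\bibitem{DS} B. Deconinck and B. L. Segal, arXiv:1610.08539; B. Deconinck and J. Upsal, arXiv:1901.08702.
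\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. {\bf 306}, 565 (2011).
\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. {\bf 68}, 413 (2015).
\bibitem{BPS} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, Forum Math. Sigma {\bf 9}, e28 (2021).
\bibitem{NS} P. T. Nam and R. Seiringer, arXiv:1402.1153.
\bibitem{BS} M. Brooks and R. Seiringer, arXiv:2111.13864.
\bibitem{Bloch} F. Bloch, Phys. Rev. A {\bf 7}, 2187 (1973).
\bibitem{AA} D. Agostini and C. Am\'endola, SIAM J. Appl. Algebra Geom. {\bf 3}, 1 (2019).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. {\bf 94}, 080401 (2005).
\bibitem{NNS} P. T. Nam, M. Napi\'orkowski, and J. P. Solovej, J. Funct. Anal. {\bf 270}, 4340 (2016); arXiv:1508.07321.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{Leggett} A. J. Leggett, Phys. Rev. Lett. {\bf 25}, 1543 (1970).
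\bibitem{FS} K. Furutani and L. Salasnich, arXiv:2112.12361.
\bibitem{Panchenko} M. Panchenko, arXiv:1510.04535.
\end{thebibliography}
\end{document}
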